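\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pcs}{\pi_{\mathrm{cs}}}
\newcommand{\pu}{\pi_{\mathrm{u}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Klein--Gordon equations with moving potentials]{A short proof of Strichartz estimates for\\ Klein--Gordon equations with moving potentials}
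\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Jendrej on endpoint Strichartz estimates, local energy decay and scattering for Klein--Gordon equations in $\R^{1+3}$ with several moving potentials. The proof uses an energy flux identity, the compactness of the potentials and Plancherel's theorem in time. It gives local energy decay with no loss of derivatives. We also show that, for exponentially growing solutions, orthogonality to the zero modes has to be required of the centre-stable component and not of the solution itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq:scalar}
\partial_t^2u-\Delta u+u+\sum_{j=1}^J (V_j)_{\beta_j(t)}(\cdot-y_j(t))\,u=F,\qquad (t,x)\in[0,\infty)\times\R^3,
\end{equation}
in which $J$ Lorentz-contracted potentials travel with almost constant velocities. Chen and Jendrej \cite[Theorem 1.4]{CJ2} established endpoint Strichartz estimates, local energy decay and scattering for the centre-stable part of its solutions. We prove their theorem by a shorter route and in stronger norms. One of its hypotheses has to be read with care; see Remark \ref{rem:orth}.

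\subsection{Motivation}

For $\beta\in\R^3$ with $|\beta|<1$, put $\gamma=(1-|\beta|^2)^{-1/2}$. Let $\Lambda_\beta$ be the linear map that multiplies $\beta$ by $\gamma$ and fixes $\beta^\perp$, and write $f_\beta=f\circ\Lambda_\beta$. If $Q$ is the ground state of $-\Delta Q+Q=Q^p$, then $Q_\beta(x-\beta t)$ is a travelling wave of the focusing Klein--Gordon equation. There are also solutions that approach sums of such waves, see C\^ote--Mu\~noz \cite{CM}, and linearization at such a sum leads to \eqref{eq:scalar}. The velocities and centres are modulated to keep the error orthogonal to the zero modes, so the trajectories may drift arbitrarily far from every straight line. The estimates of \cite{CJ2} are the linear input for the stability theory of multi-solitons in \cite{CJ3}.

For straight trajectories, equations of this kind are known as charge transfer models. See Yajima \cite{Yaj}, Rodnianski--Schlag--Soffer \cite{RSS} and Deng--Soffer--Yao \cite{DSY} for the Schr\"odinger equation, and Chen \cite{Ch} for the wave equation. One potential on a curved path was treated by Beceanu \cite{Bec} and Beceanu--Soffer \cite{BS} for the Schr\"odinger equation, and by Nakanishi--Schlag \cite{NS} for the Klein--Gordon equation at small velocity. For several potentials and large velocities we know of no proof other than that of \cite{CJ2}, whose setting we now describe.

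\smallskip
\noindent\textbf{Assumption on potentials.}
Each $V_j$ is real, smooth and exponentially decaying. The operator
\[
L_j=-\Delta+1+V_j
\]
has no eigenvalue in $(0,1]$ and no resonance at $1$.\footnote{The absence of eigenvalues in $(0,1]$ is left implicit in the hypotheses of \cite{CJ2} and is used in Lemma 3.1 there. It is necessary, since such an eigenvalue produces a localized time-periodic solution.} In particular, $L_j\varphi=\varphi$ has no nonzero solution with $|\varphi|\lesssim\la x\ra^{-1}$. We write $-\nu_{j,k}^2$, with $\nu_{j,k}>0$, for the negative eigenvalues of $L_j$, and $K$ for their total number over all $j$. Let $(\phi^0_{j,m})_m$ be a real orthonormal basis of $\ker L_j$.

\smallskip
\noindent\textbf{Assumption on trajectories.}
The initial velocities $\beta_j^0:=\beta_j(0)$ are distinct, $|\beta_j^0|<1$, and
\begin{equation}\label{eq:traj}
\|\beta_j'\|_{L^1\cap L^\infty}+\|y_j'-\beta_j\|_{L^1\cap L^\infty}\le\delta .
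\end{equation}
Consequently
\begin{equation}\label{eq:weaktraj}
|\beta_j(t)-\beta_j^0|\le\delta,\qquad |y_j'(t)-\beta_j^0|\le\delta .
\end{equation}
Fix $v$ with $\max_j|\beta^0_j|<v<1$. We always take $\delta$ so small that $|\beta_j(t)|\le v$, $|y_j'(t)|\le v$ and
\begin{equation}\label{eq:sep}
|y_i(t)-y_j(t)|\ge\tfrac12|\beta_i^0-\beta_j^0|\,t-|y_i(0)-y_j(0)| .
\end{equation}

\subsection{Basic setting and main results}

\subsubsection{Exponential dichotomy}

We work in $\cH=H^1\times L^2$ with the system
\begin{equation}\label{eq:sys}
\partial_t\bm u=\cJ H(t)\bm u+\bm F,
\end{equation}
where $\bm F=(F_1,F_2)$ is a general source and
\[
\cJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H(t)=\begin{pmatrix}-\Delta+1+\sum_j(V_j)_{\beta_j(t)}(\cdot-y_j(t))&0\\0&1\end{pmatrix}.
\]
Let $H_0$ be the same matrix without the potentials. A solution is a function in $C([0,\infty);\cH)$ that satisfies Duhamel's formula. The homogeneous propagator $\cT(t,s)$ is defined for all $t,s\ge0$, and $\|\cT(t,s)\|\le e^{C|t-s|}$. Put $b=\frac12\sqrt{1-v^2}\,\min\nu_{j,k}$, or $b=1$ if $K=0$. The projection in the main theorem is defined by the following published result.

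\begin{prop}[{\cite[Section 4]{CJ1}}]\label{prop:dich}
Let $0<\epsilon<b$ and let $\delta$ be small enough. There are complementary projections $\pcs(t)$, $\pu(t)$ on $\cH$ that commute with the flow $\cT$, with $\pu(t)$ of rank $K$, and a constant $C_*$ such that for $t\ge s\ge0$
\begin{equation}\label{eq:dich}
\|\cT(t,s)\pcs(s)\|\le C_*e^{\epsilon(t-s)},\qquad \|\cT(s,t)\pu(t)\|\le C_*e^{-b(t-s)}.
\end{equation}
\end{prop}

The dichotomy of \cite{CJ1} starts once the centres are far apart, and the flow carries it back to $t=0$. It is enough to have it when $y_j'=\beta_j$. Indeed, replacing $y_j$ by $y_j(0)+\int_0^t\beta_j$ changes the potential by $O(\delta)$ in $L^\infty$, and dichotomies persist under small bounded perturbations \cite{Cop,DK}. The range of $\pcs(0)$ is canonical, while that of $\pu(0)$ can be any complement \cite{Cop}. Our results hold for every choice.

The zero modes enter through the vectors
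\[
\cY^0_\beta[\varphi]=(\varphi,\,-\gamma\beta\cdot\nabla\varphi)_\beta,\qquad
\alpha^1_\beta[\varphi]=\big(\gamma\varphi+\gamma(\beta\cdot x)\,\beta\cdot\nabla\varphi,\ (\beta\cdot x)\varphi\big)_\beta
\]
and $\alpha^0_\beta[\varphi]=\cJ\cY^0_\beta[\varphi]$. For $i=0,1$ let $\alpha^i_{j,m}(t)=\alpha^i_{\beta_j(t)}[\phi^0_{j,m}](\cdot-y_j(t))$. As in \cite{CJ2}, the condition $\pi_0(t)\bm h=0$ means that $\la\alpha^i_{j,m}(t),\bm h\ra=0$ for all $i,j,m$. We need only half of these pairings, and set
\[
\cN(\bm u)=\sum_{j,m}\big\|\la\alpha^1_{j,m}(t),\bm u(t)\ra\big\|_{L^2(0,\infty)} .
\]

\subsubsection{Functional spaces}

Let $\cD=\sqrt{1-\Delta}$. The endpoint Strichartz space and the corresponding space of sources are
\[
S=L^\infty_tL^2_x\cap L^2_tB^{-5/6}_{6,2},\qquad S^*=L^1_tL^2_x+L^2_tB^{5/6}_{6/5,2}.
\]
The local energy space and its dual have the norms
\[
\|f\|_W=\sum_j\|\la x-y_j(t)\ra^{-2}f\|_{L^2_{t,x}},\qquad
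\|f\|_{W^*}=\inf_{f=\sum f_j}\ \sum_j\|\la x-y_j(t)\ra^{2}f_j\|_{L^2_{t,x}} .
\]
We put $X=S\cap W$ and $X^*=S^*+W^*$. The time interval is $[0,\infty)$ unless another one is indicated. For a space $Y$ of scalar functions, $\|\bm f\|_{Y_\cH}=\|\cD f_1\|_Y+\|f_2\|_Y$.

The local energy norm of \cite{CJ2} is
\[
\|f\|_{\mathfrak W}=\sum_j\|\la x-y_j(t)\ra^{-\sigma}\cD^{-\nu/2}f\|_{L^2_{t,x}},\qquad \sigma>14,\quad 0<\nu\ll1 .
\]
The kernel of $\cD^{-\nu/2}$ is integrable and decays exponentially, so $W\subset\mathfrak W$ and $\mathfrak W^*\subset W^*$. An estimate from $X^*$ to $X$ therefore implies the estimate from $(\mathfrak W\cap S)^*=\mathfrak W^*+S^*$ to $\mathfrak W\cap S$.

\subsubsection{Main results}

\begin{thm}\label{thm:main}
Let $\delta$ be small enough, and let $\bm u$ solve \eqref{eq:sys} with $\bm F\in X^*_\cH$.
\begin{enumerate}
\item[(i)] If $\cN(\pcs\bm u)<\infty$, then
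\begin{equation}\label{eq:main}
\|\pcs\bm u\|_{X_\cH}\lesssim\|\bm u(0)\|_\cH+\|\bm F\|_{X^*_\cH}+\cN(\pcs\bm u),
\end{equation}
and there is $\bm\psi_+\in\cH$ such that
\[
\lim_{t\to\infty}\|\pcs(t)\bm u(t)-e^{t\cJ H_0}\bm\psi_+\|_\cH=0 .
\]
\item[(ii)] If $\|\bm u(t)\|_\cH=o(e^{bt})$, then {\rm(i)} holds with $\cN(\bm u)$ in place of $\cN(\pcs\bm u)$.
\end{enumerate}
The constant depends only on the $V_j$, the $\beta_j^0$, $v$, $C_*$ and $\max_{i,j}|y_i(0)-y_j(0)|$.
\end{thm}

\begin{rem}\label{rem:orth}
Theorem 1.4 of \cite{CJ2} has no term $\cN$ and assumes $\pi_0(t)\bm u(t)=0$. Its proof applies this condition to $\pcs\bm u$, see \cite[Sections 4.4 and 5]{CJ2}. Read in that way, the theorem follows from (i). Read literally, it follows from (ii) for solutions that do not grow exponentially, and from (i) when there are no zero modes. In the remaining case the literal statement is false, as we show in Proposition \ref{prop:ex}. Moreover $\cN(\pcs\bm u)\lesssim\|\pcs\bm u\|_{\mathfrak W_\cH}$, so (i) yields the estimate of \cite{CJ2} for every solution that satisfies it.
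\end{rem}

The substance of Theorem \ref{thm:main} is the next proposition. Its proof does not use the dichotomy, and it needs only \eqref{eq:weaktraj} in place of \eqref{eq:traj}.

\begin{prop}\label{prop:slow}
There are $\epsilon\in(0,b)$ and $\delta_0>0$, depending only on the $V_j$, the $\beta_j^0$ and $v$, with the following property. Suppose that \eqref{eq:weaktraj} holds with $\delta\le\delta_0$. Let $\bm u$ solve \eqref{eq:sys} with $\bm F\in X^*_\cH$, $\cN(\bm u)<\infty$ and $\|\bm u(t)\|_\cH=O(e^{\epsilon t})$. Then
\[
\|\bm u\|_{X_\cH}\lesssim\|\bm u(0)\|_\cH+\|\bm F\|_{X^*_\cH}+\cN(\bm u),
\]
and $e^{-t\cJ H_0}\bm u(t)$ converges in $\cH$ as $t\to\infty$.
\end{prop}

Proposition \ref{prop:dich} is always used with this $\epsilon$. We do not discuss the wave operators, which are the subject of a second theorem in \cite{CJ2}.

\subsection{Main ideas}

The proof in \cite{CJ2} develops the spectral theory of a matrix operator and splits space into channels. It estimates the interaction of the channels by pointwise bounds for Littlewood--Paley kernels near the light cone, and closes a bootstrap coupled to ordinary differential equations for the unstable modes. We replace these steps by three observations.

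First, the free flow satisfies the estimate from $X^*$ to $X$ along \emph{arbitrary} curves of speed at most $v$. A wave of high frequency moves almost at the speed of light, so its energy flux through a slower plane has a sign. Low frequencies are covered by the Strichartz estimate.

Second, each potential is a compact operator between weighted energy spaces. By the free estimate, we may replace it by an operator of finite rank with Schwartz range. Every Duhamel kernel is then $O(\la t-s\ra^{-3/2})$, on the light cone as well as off it. Dominated convergence shows that the bending of the trajectories and the interaction between the potentials are both small. Up to small errors, we are left with one convolution equation in time for each potential.

Third, we need only an a priori bound for these equations, and Plancherel's theorem reduces it to real frequencies. Unstable modes lie at non-real frequencies and never appear. To make the solution square integrable in time we multiply it by a slowly decaying exponential, which is one more small error.

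Several ingredients are borrowed. Writing an equation for the localized solution goes back to Kato \cite{Ka2}, and Yajima \cite{Yaj} used a system of Faddeev type for charge transfer. Comparing the Volterra operator of a curved path with a convolution is the idea of Beceanu \cite{Bec}, also used in \cite{NS,CJ2}. The formula for the boosted resolvent is that of \cite[Section 3.3]{CJ2}. The flux argument is a multiplier estimate in the tradition of Morawetz \cite{Mor}; see \cite{MMT} for the combination of such estimates with Strichartz norms. The passage from local decay to Strichartz estimates follows Rodnianski--Schlag \cite{RS}. The distinct roles of real and non-real frequencies are a theme of Metcalfe--Sterbenz--Tataru \cite{MST}, and Lemma \ref{lem:perron} is Perron's classical construction.

\subsection{Outline of the paper}

Section \ref{sec:prelim} states the classical results that we use and approximates the potentials. Section \ref{sec:led} proves the free estimate. Section \ref{sec:one} treats one potential on a straight line. Section \ref{sec:multi} proves Proposition \ref{prop:slow} and Theorem \ref{thm:main}, and ends with the counterexample.

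\subsection{Notations}

We write $\la x\ra=(1+|x|^2)^{1/2}$, $D=-i\nabla$, $\tau_af=f(\cdot+a)$ and $U(t)=e^{t\cJ H_0}$. Functions may be complex valued, and $\la\cdot,\cdot\ra$ is the inner product of $L^2$ or $L^2\times L^2$. Bold letters denote pairs $\bm h=(h_1,h_2)$, and $\|\bm h\|_\cH^2=\|\cD h_1\|_{L^2}^2+\|h_2\|_{L^2}^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical linear estimates}

We quote two results. For the first, see \cite{KT,IMN} and \cite[Section 7.2]{Hor}.

\begin{thm}\label{thm:free}
If $\partial_tz=\pm i\cD z+f$ on an interval containing $t_0$, then
\[
\|z\|_S\lesssim\|z(t_0)\|_{L^2}+\|f\|_{S^*},
\]
with a constant independent of the interval. If $\phi$ is a Schwartz function on $\R^3$, then $\|e^{it\cD}\phi\|_{L^\infty}\le C_\phi\la t\ra^{-3/2}$.
\end{thm}

The second is the uniqueness of outgoing solutions. Such a solution lies in $L^2$ by Agmon \cite[Section 4]{Agm}, and $-\Delta+V$ has no positive eigenvalues by Kato \cite{Ka1}.

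\begin{thm}\label{thm:AK}
Let $V$ be real, bounded and exponentially decaying, and let $k\in\R\setminus\{0\}$. If $\varphi\in L^\infty(\R^3)$ and $\varphi=-\frac{e^{ik|x|}}{4\pi|x|}*(V\varphi)$, then $\varphi=0$.
\end{thm}

We also use standard mapping properties. Call $m$ a symbol of order zero if $|\partial^\alpha m|\lesssim_\alpha\la\xi\ra^{-|\alpha|}$. Then $m(D)$ is bounded on $L^2$, on $B^{-5/6}_{6,2}$ and on $L^2(\la x-a\ra^{-4}dx)$, uniformly in $a$. So is multiplication by a bounded function whose derivatives are all bounded.

\subsection{Potentials in the Hamiltonian formalism}

If $\partial_t\bm u=\cJ H_0\bm u+\bm F$, then $z_\pm=\cD u_1\pm iu_2$ solve
\begin{equation}\label{eq:half}
\partial_tz_\pm=\mp i\cD z_\pm+(\cD F_1\pm iF_2).
\end{equation}
Define Hilbert spaces $\cH_+\subset\cH\subset\cH_-$ by
\[
\|\bm h\|_{\cH_\pm}^2=\|\la x\ra^{\pm2}\cD h_1\|_{L^2}^2+\|\la x\ra^{\pm2}h_2\|_{L^2}^2 .
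\]
For $V=V_j$, put $\bm V_\beta\bm h=\bm V_{j,\beta}\bm h=(0,-V_\beta h_1)$. We call $\bm A:\cH_-\to\cH_+$ \emph{elementary} if $\bm A\bm h=(0,A\bm h)$, where $A$ is bounded, has finite rank and takes values in the Schwartz class.

\begin{lem}\label{lem:elem}
The operator $\bm V_\beta:\cH_-\to\cH_+$ is norm continuous in $\beta$ and is a norm limit of elementary operators. If $\bm A$ is elementary, then in the operator norm on $\cH_-$
\begin{gather}
\|\tau_aU(r)\bm A\|\le C_{\bm A}\la r\ra^{-3/2},\qquad
\|(\tau_a-\tau_{a'})U(r)\bm A\|\le C_{\bm A}|a-a'|\la r\ra^{-3/2},\label{eq:elem}\\
\lim_{|a|\to\infty}\|\tau_aU(r)\bm A\|=0\quad\text{for each }r.\label{eq:elemfar}
\end{gather}
\end{lem}

\begin{proof}
The function $\la x\ra^4V_\beta$ depends continuously on $\beta$ in $L^\infty$, which gives the continuity. The norm of $\cH_-$ controls $\la x\ra^{-2}h_1$ in $H^1$, so $\bm V_\beta$ is compact by Rellich's theorem and the decay of $V$. It is therefore a limit of operators of finite rank with vanishing first component. By density, their ranges can be taken in the Schwartz class.

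Since $\la x\ra^{-2}\in L^2(\R^3)$, the bounds \eqref{eq:elem} follow from \eqref{eq:half} and the $L^\infty$ decay in Theorem \ref{thm:free}, applied to a basis of the range of $A$ and to its first derivatives. Finally, $\tau_a\bm h\to0$ in $\cH_-$ as $|a|\to\infty$ for every $\bm h\in\cH$, which gives \eqref{eq:elemfar}.
\end{proof}

\section{Local energy decay}\label{sec:led}

\begin{thm}\label{thm:led}
Define $X$ and $X^*$ by means of any Lipschitz curves $y_1,\dots,y_J$ with $|y_j'|\le v<1$. If $\partial_t\bm u=\cJ H_0\bm u+\bm F$ on an interval $I$ with left endpoint $t_0$, then
\[
\|\bm u\|_{X_\cH(I)}\lesssim\|\bm u(t_0)\|_\cH+\|\bm F\|_{X^*_\cH(I)},
\]
with a constant depending only on $v$ and $J$.
\end{thm}

\begin{proof}
By \eqref{eq:half} and complex conjugation, it suffices to prove $\|z\|_X\lesssim\|z(t_0)\|_{L^2}+\|f\|_{X^*}$ for $\partial_tz=-i\cD z+f$. By density we may assume that $I$ is bounded and that $z(t_0)$ and $f$ are smooth and compactly supported. All the norms below are then finite. Let $y$ be one of the curves.

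\emph{Step 1: directions.} The map $n(\xi)=(1,\xi)/\la\xi\ra$ takes $\R^3$ onto an open hemisphere in $\R^4$. The equator consists of the points $\hat e=(0,e)$ with $|e|=1$. Cover it by finitely many balls $B(\hat e,\eta)$, where $\eta>0$ will be chosen shortly. Composing a smooth partition of unity with $n$, we obtain real symbols of order zero such that
\[
1=\chi_0+\sum_e\chi_e,\qquad \chi_0\in C_c^\infty,\qquad |n-\hat e|\le\eta\ \text{ on }\operatorname{supp}\chi_e .
\]
For the low frequencies, H\"older's inequality gives
\begin{equation}\label{eq:low}
\|\la x-y\ra^{-2}\chi_0(D)z\|_{L^2_{t,x}}\le\|\la x\ra^{-2}\|_{L^3}\|\chi_0(D)z\|_{L^2_tL^6_x}\lesssim\|z\|_S .
\end{equation}

Now fix $e$, and put $\zeta=\chi_e(D)z$ and $s=e\cdot(x-y(t))$. We claim that, for $\eta$ small in terms of $v$,
\begin{equation}\label{eq:cone}
\|\la s\ra^{-1}(n(D)-\hat e)\zeta\|_{L^2}^2\le\tfrac{1-v}2\,\|\la s\ra^{-1}\zeta\|_{L^2}^2 .
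\end{equation}
Let $\psi\in C_c^\infty(B(0,2))$ equal $1$ on the unit ball of $\R^4$, and let $m=(n-\hat e)\,\psi((n-\hat e)/\eta)$. Then $(n(D)-\hat e)\zeta=m(D)\zeta$. On the support of $m$ we have $|\nabla n|\lesssim\la\xi\ra^{-1}\le|n-\hat e|\le2\eta$, so $|m|+|\nabla m|\lesssim\eta$. Writing $\zeta=(s+i)g$, we find
\[
(s+i)^{-1}m(D)\zeta=m(D)g-i(s+i)^{-1}(e\cdot\nabla m)(D)g .
\]
The right side is $O(\eta\|g\|_{L^2})$ in $L^2$, and $|s+i|=\la s\ra$. This proves \eqref{eq:cone}.

\emph{Step 2: energy flux.} Let $w=\cD^{-1}\zeta$, so that $n(D)\zeta=(w,Dw)$. Consider the energy density
\[
E=|\zeta|^2+|n(D)\zeta|^2=|\zeta|^2+|w|^2+|\nabla w|^2,\qquad \int E\,dx=2\|\zeta\|_{L^2}^2 .
\]
If $f=0$, then $\partial_tw=-i\zeta$ and $\partial_t\zeta=-i(w-\Delta w)$, hence $\partial_tE=-2\dv\re(\bar\zeta Dw)$. Expanding a square, we see that the flux in the direction $e$ is
\[
2\re(\bar\zeta\,e\cdot Dw)=E-|(n(D)-\hat e)\zeta|^2 .
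\]
Multiply the conservation law by $\theta=\arctan s$ and restore the source. The result is
\[
\frac{d}{dt}\int\theta E\,dx=\int\la s\ra^{-2}\Big[(1-e\cdot y')E-|(n(D)-\hat e)\zeta|^2\Big]dx+2\re\la P(t)z,f\ra,
\]
where
\[
P(t)=\chi_e(D)\Big(\theta+\sum_{k=0}^3n_k(D)\,\theta\,n_k(D)\Big)\chi_e(D).
\]
We have $1-e\cdot y'\ge1-v$ and $E\ge|\zeta|^2$. Integrating in time and using \eqref{eq:cone}, we obtain
\[
\|\la s\ra^{-1}\zeta\|_{L^2_{t,x}}^2\lesssim\|z\|_{L^\infty_tL^2_x}^2+\int_I|\la P(t)z,f\ra|\,dt .
\]
The operator $P$ is bounded on $S$ and on $W$ by the mapping properties in Section \ref{sec:prelim}, and $\la x-y\ra^{-2}\le\la s\ra^{-1}$. Summing over the directions and the curves and adding \eqref{eq:low}, we arrive at
\begin{equation}\label{eq:two}
\|z\|_W^2\lesssim\|z\|_S^2+\min\big\{\|z\|_S\|f\|_{S^*},\ \|z\|_W\|f\|_{W^*}\big\}.
\end{equation}

\emph{Step 3: duality.} The first bound in \eqref{eq:two} and Theorem \ref{thm:free} give
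\[
\|z\|_X\lesssim\|z(t_0)\|_{L^2}+\|f\|_{S^*}.
\]
It remains to treat $z(t_0)=0$ and $f\in W^*$. By time reversal, the backward Duhamel operator maps $S^*$ to $W$. Its adjoint is the forward Duhamel operator, so $\|z\|_S\lesssim\|f\|_{W^*}$. The second bound in \eqref{eq:two} now gives $\|z\|_W\lesssim\|f\|_{W^*}$.
\end{proof}

We record two consequences. The potential term in \eqref{eq:sys} is bounded on $\cH$, so Theorem \ref{thm:led} and Gronwall's inequality give, for solutions of \eqref{eq:sys} and $I=[s,s+l]$,
\begin{equation}\label{eq:local}
\|\bm u\|_{X_\cH(I)}\le C_l\big(\|\bm u(s)\|_\cH+\|\bm F\|_{X^*_\cH(I)}\big),
\end{equation}
uniformly in $s$. The second consequence concerns the Duhamel operator from one moving frame to another.

\begin{cor}\label{cor:Gamma}
Let $y,\tilde y$ be curves of speed at most $v$, and let $\rho$ be a positive nonincreasing function on $\R$. The operator
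\[
\Gamma^\rho_{y,\tilde y}\bm f(t)=\int_{-\infty}^t\frac{\rho(t)}{\rho(s)}\,\tau_{y(t)-\tilde y(s)}U(t-s)\bm f(s)\,ds
\]
maps $L^2(\R;\cH_+)$ to $L^2(\R;\cH_-)$, with norm at most a constant $C_0$ that depends only on $v$.
\end{cor}

\begin{proof}
For $\rho=1$, apply Theorem \ref{thm:led} to the source $\tau_{-\tilde y(s)}\bm f(s)$ and let $t_0\to-\infty$. For general $\rho$ and $c>0$, the set $I_c=\{\rho^2>c\}$ is an initial segment of $\R$. Hence
\[
\int_{I_c}\|\Gamma^1_{y,\tilde y}\bm f\|_{\cH_-}^2\,dt\le C_0^2\int_{I_c}\|\bm f\|_{\cH_+}^2\,dt .
\]
Integration in $c$ gives $\|\rho\,\Gamma^1_{y,\tilde y}\bm f\|_{L^2\cH_-}\le C_0\|\rho\bm f\|_{L^2\cH_+}$, which is the claim.
\end{proof}

\section{Analysis of the single-potential problem}\label{sec:one}

Let $V$ be one of the potentials, let $L=-\Delta+1+V$, and let $(\phi^0_m)$ be the chosen basis of $\ker L$. Fix $\beta$ with $|\beta|\le v$, and let $\Gamma_\beta=\Gamma^1_{y,y}$ for $y(t)=\beta t$. Put
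\[
\ell_\beta\bm h=\big(\la\alpha^1_\beta[\phi^0_m],\bm h\ra\big)_m .
\]
The $\phi^0_m$ and their derivatives decay exponentially, so $\ell_\beta$ is bounded on $\cH_-$ and norm continuous in $\beta$.

\begin{prop}\label{prop:line}
There is $C_1=C_1(V,\beta)$ such that every $\bm g\in L^2(\R;\cH_-)$ satisfies
\[
\|\bm g\|_{L^2\cH_-}\le C_1\big(\|\bm g-\Gamma_\beta\bm V_\beta\bm g\|_{L^2\cH_-}+\|\ell_\beta\bm g\|_{L^2}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the symbol.} Take elementary operators $\bm A_n\to\bm V_\beta$. By \eqref{eq:elem}, $\Gamma_\beta\bm A_n$ is a convolution in time with an integrable kernel. Its symbol
\[
B_n(\lambda)=\int_0^\infty e^{-i\lambda r}\tau_{\beta r}U(r)\bm A_n\,dr,\qquad\lambda\in\R,
\]
has finite rank on $\cH_-$, is norm continuous, and tends to $0$ as $|\lambda|\to\infty$. By Plancherel's theorem and Corollary \ref{cor:Gamma},
\[
\sup_\lambda\|B_n(\lambda)-B_k(\lambda)\|=\|\Gamma_\beta(\bm A_n-\bm A_k)\|\le C_0\|\bm A_n-\bm A_k\| .
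\]
Thus $B_n$ converges uniformly to the symbol $B$ of $\Gamma_\beta\bm V_\beta$. In particular $B(\lambda)$ is compact, is norm continuous, and tends to $0$ at infinity.

\emph{Step 2: a formula for the symbol.} Let $f$ be a Schwartz function and $\re\mu>0$. The Laplace transform $\bm k=\int_0^\infty e^{-\mu r}\tau_{\beta r}U(r)(0,f)\,dr\in\cH$ solves
\[
k_2=(\mu-\beta\cdot\nabla)k_1,\qquad \big(-\Delta+1+(\mu-\beta\cdot\nabla)^2\big)k_1=f .
\]
Let $\kappa^2=1+\gamma^2\mu^2$ with $\re\kappa>0$. Completing the square in the direction of $\beta$ gives
\[
\big(-\Delta+1+(\mu-\beta\cdot\nabla)^2\big)\big(e^{-\gamma^2\mu\beta\cdot x}\varphi_\beta\big)=e^{-\gamma^2\mu\beta\cdot x}\big((-\Delta+\kappa^2)\varphi\big)_\beta .
\]
A fundamental solution is therefore
\[
G_\mu(x)=\gamma\,e^{-\gamma^2\mu\beta\cdot x}\,\frac{e^{-\kappa|\Lambda_\beta x|}}{4\pi|\Lambda_\beta x|}.
\]
We have $\re\kappa\ge\gamma\re\mu$ and $\gamma|\beta\cdot x|\le|\beta||\Lambda_\beta x|$. So $G_\mu$ is integrable, $k_1=G_\mu*f$, and $|G_\mu|\le\gamma/(4\pi|x|)$. By this bound and \eqref{eq:elem}, the formulas for $k_1$ and $k_2$ persist as $\mu\to i\lambda$ from the right half-plane. In the limit, $\kappa^2=1-\gamma^2\lambda^2$ and $\re\kappa\ge0$.

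Take $f=A_n\bm h$ with $\bm h\in\cH_-$. Then $f\to-V_\beta h_1$ in $L^1\cap L^2$, and convolution with $G_{i\lambda}$ maps $L^1\cap L^2$ to $L^\infty$. We conclude that
\begin{equation}\label{eq:symbol}
B(\lambda)\bm h=\big(k_1,\,(i\lambda-\beta\cdot\nabla)k_1\big),\qquad k_1=-G_{i\lambda}*(V_\beta h_1).
\end{equation}

\emph{Step 3: uniqueness.} Suppose that $\bm h=B(\lambda)\bm h$ and $\ell_\beta\bm h=0$. We show that $\bm h=0$. Write $h_1=e^{-i\gamma^2\lambda\beta\cdot x}\varphi_\beta$. Then \eqref{eq:symbol} becomes
\[
\varphi=-\frac{e^{-\kappa|x|}}{4\pi|x|}*(V\varphi),
\]
so that $|\varphi|\lesssim\la x\ra^{-1}$ and $L\varphi=\gamma^2\lambda^2\varphi$.

If $\gamma|\lambda|>1$, then $\varphi=0$ by Theorem \ref{thm:AK}. If $\gamma|\lambda|=1$, then $\varphi=0$ by the assumption at the threshold. If $\gamma|\lambda|<1$, then $\kappa>0$ and $\varphi\in L^2$, so either $\varphi=0$, or $\lambda=0$ and $\varphi\in\ker L$. In the last case \eqref{eq:symbol} gives $\bm h=\cY^0_\beta[\varphi]$. We may take $\varphi$ real by separating real and imaginary parts. Then $\ell_\beta\bm h=0$ implies
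\[
0=\la\alpha^1_\beta[\varphi],\cY^0_\beta[\varphi]\ra=\|\varphi\|_{L^2}^2,
\]
because the two terms containing $\beta\cdot x$ cancel and $\det\Lambda_\beta=\gamma$. Thus $h_1=0$ in all cases, and $h_2=0$ by \eqref{eq:symbol}.

\emph{Step 4: conclusion.} We claim that
\begin{equation}\label{eq:pointwise}
\|\bm h\|_{\cH_-}\le C\big(\|\bm h-B(\lambda)\bm h\|_{\cH_-}+|\ell_\beta\bm h|\big)\qquad\text{for all }\lambda\in\R,\ \bm h\in\cH_- .
\end{equation}
Otherwise there are $\lambda_n$ and unit vectors $\bm h_n$ for which the bracket tends to $0$. The $\lambda_n$ are bounded because $B$ vanishes at infinity. Along a subsequence, $\lambda_n\to\lambda$ and $B(\lambda)\bm h_n$ converges, by compactness. Then $\bm h_n$ converges to a unit vector that contradicts Step 3. Apply \eqref{eq:pointwise} to the Fourier transform of $\bm g$ in time and use Plancherel's theorem.
\end{proof}

\section{Analysis of the multi-potential problem}\label{sec:multi}

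\subsection{Comparison with linear trajectories}

Given $\epsilon>0$ and $T\ge t_0\ge0$, let
\[
\rho(t)=e^{-2\epsilon\max(t-T,0)} .
\]
On the functions $\bm g\in L^2(\R;\cH_-)$ that vanish for $t<t_0$, consider the operators
\[
\cK_{ij}\bm g=\Gamma^\rho_{y_i,y_j}\big(\bm V_{j,\beta_j(\cdot)}\,\bm g\big),\qquad
\cK_j\bm g=\Gamma_{\beta_j^0}\bm V_{j,\beta_j^0}\,\bm g .
\]
Their values also vanish for $t<t_0$.

\begin{lem}\label{lem:compare}
For each $\eta>0$ there are $\delta_0>0$, $\epsilon\in(0,b)$ and $R>0$, depending only on $\eta$, $v$, the $V_j$ and the $\beta_j^0$, with the following property. If \eqref{eq:weaktraj} holds with $\delta\le\delta_0$, and $|y_i(t)-y_j(t)|\ge R$ for $t\ge t_0$ and $i\ne j$, then
\[
\|\cK_{jj}-\cK_j\|\le\eta,\qquad\|\cK_{ij}\|\le\eta\quad(i\ne j).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:elem}, we can choose elementary operators $\bm A_j$ and $\delta_0$ such that
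\[
\|\bm V_{j,\beta}-\bm A_j\|\le\frac{\eta}{4C_0}\qquad\text{for }|\beta-\beta_j^0|\le\delta_0 .
\]
By Corollary \ref{cor:Gamma}, replacing the potentials by the $\bm A_j$ changes each of $\cK_{jj}-\cK_j$ and $\cK_{ij}$ by at most $\eta/2$ in norm. We estimate the kernels of the resulting operators at times $t\ge s\ge t_0$, writing $r=t-s$.

We have $|y_j(t)-y_j(s)-\beta_j^0r|\le\delta r$ and $0\le1-\rho(t)/\rho(s)\le2\epsilon r$. By \eqref{eq:elem}, the kernel of the diagonal difference has norm at most
\[
C_{\bm A_j}\min\{2,(\delta+2\epsilon)r\}\,\la r\ra^{-3/2}.
\]
For $i\neq j$ we have $|y_i(t)-y_j(s)|\ge R-r$, so the kernel has norm at most
\[
\sup_{|a|\ge R-r}\|\tau_aU(r)\bm A_j\| .
\]
Both functions of $r$ are bounded by $2C_{\bm A_j}\la r\ra^{-3/2}$. Both tend to $0$ pointwise as $\delta,\epsilon,1/R\to0$, the second by \eqref{eq:elemfar}. By dominated convergence, their integrals are at most $\eta/2$ for suitable $\delta_0,\epsilon,R$. Young's inequality completes the proof.
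\end{proof}

\subsection{Strichartz estimates and scattering}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $C_1$ be the largest of the constants in Proposition \ref{prop:line} for the pairs $(V_j,\beta_j^0)$, and let $\ell_{j,\beta}$ be the map $\ell_\beta$ associated with $V_j$. Apply Lemma \ref{lem:compare} with $\eta=(2C_1(J+1))^{-1}$. Decrease $\delta_0$ so that $\|\ell_{j,\beta_j(t)}-\ell_{j,\beta_j^0}\|\le\eta$ for all $t$. By \eqref{eq:sep}, we can choose $t_0$ after which the centres stay at distance at least $R$ from each other. Put
\[
M=\|\bm u(0)\|_\cH+\|\bm F\|_{X^*_\cH}+\cN(\bm u).
\]

By \eqref{eq:local}, $\|\bm u\|_{X_\cH([0,t_0])}\lesssim M$. Let $\bm u^0$ solve the free equation for $t\ge t_0$, with source $\bm F$ and data $\bm u(t_0)$. By Theorem \ref{thm:led}, $\|\bm u^0\|_{X_\cH([t_0,\infty))}\lesssim M$. For $T\ge t_0$, define
\[
\bm g_j(t)=\mathbf 1_{t\ge t_0}\,\rho(t)\,\tau_{y_j(t)}\bm u(t),
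\]
and define $\bm g_j^0$ in the same way from $\bm u^0$. Below, $\|\cdot\|$ is the norm of $L^2(\R;\cH_-)$. We have $\|\bm g_j^0\|\lesssim M$, and $\|\bm g_j\|<\infty$ by the growth assumption.

Duhamel's formula reads $\bm g_i=\bm g_i^0+\sum_j\cK_{ij}\bm g_j$. Hence, by Lemma \ref{lem:compare},
\[
\|\bm g_i-\cK_i\bm g_i\|\le\|\bm g_i^0\|+\eta\sum_j\|\bm g_j\| .
\]
For $t\ge t_0$ the components of $\ell_{i,\beta_i(t)}\bm g_i(t)$ are $\rho(t)\la\alpha^1_{i,m}(t),\bm u(t)\ra$, so
\[
\|\ell_{i,\beta_i^0}\bm g_i\|_{L^2}\le\cN(\bm u)+\eta\|\bm g_i\| .
\]
Proposition \ref{prop:line} now gives
\[
\sum_i\|\bm g_i\|\le CM+C_1(J+1)\eta\sum_i\|\bm g_i\|=CM+\frac12\sum_i\|\bm g_i\|,
\]
with $C$ independent of $T$. Absorbing the last term and letting $T\to\infty$, we obtain $\|\bm u\|_{W_\cH}\lesssim M$.

The function $\bm u$ solves the free equation with source $\bm G=\cJ(H(t)-H_0)\bm u+\bm F$, and
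\[
\|\bm G\|_{X^*_\cH}\lesssim\|\bm u\|_{W_\cH}+\|\bm F\|_{X^*_\cH}\lesssim M .
\]
Theorem \ref{thm:led} gives $\|\bm u\|_{X_\cH}\lesssim M$. It also gives, for $t_2\ge t_1$,
\[
\|U(-t_2)\bm u(t_2)-U(-t_1)\bm u(t_1)\|_\cH\lesssim\|\bm G\|_{X^*_\cH([t_1,\infty))}.
\]
The right side tends to $0$ as $t_1\to\infty$, because $X^*$ is a sum of $L^1_t$ and $L^2_t$ spaces.
\end{proof}

\subsection{The centre-stable component}

To apply Proposition \ref{prop:slow} to an arbitrary solution, we subtract a growing homogeneous solution.

\begin{lem}\label{lem:perron}
Let $\bm u$ solve \eqref{eq:sys}, and let $M_0=\|\bm u(0)\|_\cH+\|\bm F\|_{X^*_\cH}<\infty$. There is a solution $\bm w$ of \eqref{eq:sys}, with the same source, such that
\[
\pcs\bm w=\pcs\bm u,\qquad\|\bm w(t)\|_\cH\lesssim e^{\epsilon t}M_0,\qquad\|\pu\bm w\|_{X_\cH}\lesssim M_0,
\]
and $\|\pu(t)\bm w(t)\|_\cH\to0$ as $t\to\infty$. If $\|\bm u(t)\|_\cH=o(e^{bt})$, then $\bm w=\bm u$.
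\end{lem}

\begin{proof}
Let $I_n=[n,n+1]$ and $f_n=\|\bm F\|_{X^*_\cH(I_n)}$, so that $\|f_n\|_{\ell^2}\lesssim M_0$. By \eqref{eq:local}, any solution $\bm w$ with source $\bm F$ satisfies
\begin{equation}\label{eq:step}
\|\bm w(t)-\cT(t,n)\bm w(n)\|_\cH\lesssim f_n\qquad(t\in I_n).
\end{equation}
Put $\bm d_0=\bm u(0)$ and $\bm d_k=\bm u(k)-\cT(k,k-1)\bm u(k-1)$ for $k\ge1$. Then $\|\bm d_k\|_{\ell^2\cH}\lesssim M_0$ and $\bm u(n)=\sum_{k\le n}\cT(n,k)\bm d_k$. Define
\[
\bm a=\sum_{k\ge0}\cT(0,k)\pu(k)\bm d_k,\qquad\bm w(t)=\bm u(t)-\cT(t,0)\bm a,\qquad\bm z=\pu\bm w .
\]
The series converges by \eqref{eq:dich}. Since $\bm a=\pu(0)\bm a$, we have $\pcs\bm w=\pcs\bm u$. Moreover
\[
\pcs(n)\bm w(n)=\sum_{k\le n}\cT(n,k)\pcs(k)\bm d_k,\qquad\bm z(n)=-\sum_{k>n}\cT(n,k)\pu(k)\bm d_k .
\]
By \eqref{eq:dich}, the first sum is $O(e^{\epsilon n}M_0)$ and the second has $\ell^2\cH$ norm $O(M_0)$. With \eqref{eq:step}, this gives $\|\bm w(t)\|_\cH\lesssim e^{\epsilon t}M_0$ and
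\[
q_n:=\sup_{t\in I_n}\|\bm z(t)\|_\cH\lesssim\|\bm z(n)\|_\cH+f_n,\qquad\|q_n\|_{\ell^2}\lesssim M_0 .
\]
In particular $\bm z(t)\to0$ in $\cH$.

Let $\bm e_1,\dots,\bm e_K$ be an orthonormal basis of the range of $\pu(n)$. For $t\in I_n$ we can write
\[
\bm z(t)=\sum_kc_k(t)\,\cT(t,n)\bm e_k,\qquad|c_k(t)|\le\|\cT(n,t)\bm z(t)\|_\cH\lesssim q_n .
\]
By \eqref{eq:local}, $\|\bm z\|_{X_\cH(I_n)}\lesssim q_n$. Square summation gives $\|\bm z\|_{X_\cH}\lesssim M_0$.

Finally, $\|\bm a\|_\cH\le C_*e^{-bt}\|\bm u(t)-\bm w(t)\|_\cH$ by \eqref{eq:dich}. As $\epsilon<b$, this forces $\bm a=0$ when $\|\bm u(t)\|_\cH=o(e^{bt})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bm w$ from Lemma \ref{lem:perron}, so that $\pcs\bm u=\bm w-\pu\bm w$. Since $\cN(\pu\bm w)\lesssim\|\pu\bm w\|_{W_\cH}\lesssim M_0$, we have $\cN(\bm w)\lesssim\cN(\pcs\bm u)+M_0$. By Proposition \ref{prop:slow}, $\bm w$ scatters and $\|\bm w\|_{X_\cH}\lesssim M_0+\cN(\bm w)$. The term $\pu\bm w$ is $O(M_0)$ in $X_\cH$ and tends to $0$ in $\cH$, so (i) follows. In case (ii) we have $\bm w=\bm u$, and the same argument applies with $\cN(\bm w)=\cN(\bm u)$.
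\end{proof}

\subsection{The orthogonality condition}

It remains to justify the negative claim in Remark \ref{rem:orth}.

\begin{prop}\label{prop:ex}
There is a potential satisfying our assumption with the following property. For $J=1$ and every small $\delta>0$, there are a trajectory satisfying \eqref{eq:traj} and a solution $\bm u$ with $\bm F\in\mathfrak W^*_\cH$, such that $\pi_0(t)\bm u(t)=0$ for all $t$ but $\pcs(t)\bm u(t)$ is unbounded in $\cH$. This holds for every choice of $\pu$.
\end{prop}

\begin{proof}
Take a smoothed spherical well that binds only the lowest $s$ and $p$ states and has no zero-energy resonance or eigenvalue. Depth $16$ and radius $1$ will do. Rescale it by $V\mapsto a^2V(a\,\cdot)$ so that the $p$ states lie in $\ker L$. Then there are $\phi>0$ and $\phi^0=x_1\psi(|x|)$ with $\psi>0$, such that $L\phi=-\nu_1^2\phi$ and $L\phi^0=0$. From $[L,x_1]=-2\partial_1$ we get
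\[
\la\phi^0,\partial_1\phi\ra=-\tfrac12\nu_1^2\la\phi^0,x_1\phi\ra\ne0 .
\]

Let $\beta_1(t)\equiv0$ and $y'(t)=c\,e^{-\nu_1t}(1+t)^{-1}(1,0,0)$, with $c>0$ small. With $\cY=(\phi,\nu_1\phi)$, the function
\[
\bm u(t)=e^{\nu_1t}\cY(\cdot-y(t))\qquad\text{solves \eqref{eq:sys} with}\qquad\bm F(t)=-\frac{c}{1+t}\,\partial_1\cY(\cdot-y(t)).
\]
This source lies in $\mathfrak W^*_\cH$, and $\pi_0(t)\bm u(t)=0$ because $\phi\perp\ker L$. Take $\bm w$ from Lemma \ref{lem:perron}, and let $p(t)=\la\phi^0(\cdot-y(t)),w_2(t)\ra$. Using $L\phi^0=0$, we find
\[
p'(t)=-\frac{c\,\nu_1}{1+t}\la\phi^0,\partial_1\phi\ra+O\big(e^{(\epsilon-\nu_1)t}\big).
\]
Since $\epsilon<b<\nu_1$, $|p(t)|$ grows like $\log t$. Hence $\bm w$ is unbounded in $\cH$, and so is $\pcs\bm u=\bm w-\pu\bm w$.
\end{proof}

\end{document}
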